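\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{{\mathbb R}}
\newcommand\sub{\subseteq}
\newcommand\eps{\epsilon}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\osc{\operatorname{osc}}
\newcommand\len{\operatorname{length}}
\newcommand\inte{\operatorname{int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Rigidity and flexibility of carpets]{Rigidity and flexibility of square Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonk and Merenkov showed that quasisymmetric maps between the standard Sierpi\'nski carpets $S_p$ are isometries. We find the regularity at which this rigidity breaks down. For $1\le r\le 2$ there is a number $s_p(r)\le 1$, given by a resistance exponent of $S_p$, with the following property. A planar homeomorphism of class $W^{s,r}$ that takes $S_p$ to $S_q$ is an isometry on $S_p$ if $s>s_p(r)$. If $s<s_p(r)$, such maps approximate every homeomorphism $S_p\to S_q$ that preserves the outer square. The class $W^{1,1}$ is rigid as well. We also prove that every $0.72$-H\"older self-homeomorphism of $S_3$ is an isometry, while the $0.63$-H\"older ones are dense.
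\end{abstract}

\maketitle

\section{Introduction}

Fix an odd integer $p\ge3$. Cut the unit square $Q_0=[0,1]^2$ into $p\times p$ equal squares, discard the interior of the central one, and treat each remaining square in the same way. After $n$ steps we are left with $(p^2-1)^n$ closed squares of side $p^{-n}$, the \emph{$n$-cells}. The points that lie in an $n$-cell for every $n$ form the \emph{standard Sierpi\'nski carpet} $S_p$. It contains the \emph{outer square} $O=\partial Q_0$. We set
$$d_p=\log_p(p^2-1),\qquad \kappa_p=\log_p(p-1).$$
Throughout, $q\ge3$ is a second odd integer, and homeomorphisms are onto.

By a theorem of Whyburn \cite{Wh}, any two of these carpets are homeomorphic, and in many ways. The picture changes for \emph{quasisymmetric} homeomorphisms $f$, that is, those for which $|x-y|\le t|x-z|$ implies $|f(x)-f(y)|\le\eta(t)|f(x)-f(z)|$ with a fixed homeomorphism $\eta$ of $[0,\infty)$.

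\begin{theoremA}[Bonk--Merenkov]
If $f\colon S_p\to S_q$ is a quasisymmetric homeomorphism, then $p=q$ and $f$ is an isometry.
\end{theoremA}

The equality $p=q$ and the case of $S_3$ are Theorems~1.3 and~1.1 of \cite{BM1}. The general case is \cite[Theorem~1.1]{BM2}. Other work has enlarged the class of carpets: see Zeng and Su \cite{ZS}, and the recent classification of self-similar grid carpets by Wang and Wen \cite{WW}. All these results concern quasisymmetric maps. In this paper we enlarge the class of maps, and ask where between quasisymmetry and continuity the rigidity is lost.

For $r>0$ we measure the regularity of a homeomorphism $f\colon S_p\to S_q$ by
$$E_n(f,r)=\sum_{Q\ n\text{-cell}}\diam f(Q\cap S_p)^r,\qquad e_f(r)=\limsup_{n\to\infty}\frac1n\log_pE_n(f,r).$$
If $f$ is quasisymmetric, then the image of a cell is comparable in size to the image of its middle square. Comparing areas, we get $e_f(2)\le0$.

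The critical value of $e_f(r)$ is a familiar invariant. A \emph{chain} is a sequence of distinct $n$-cells in which consecutive cells share a side. An \emph{$n$-crossing} is a chain that joins the left and right sides of $Q_0$. For $r\ge1$ let
$$M_n(r)=\min\sum_{Q\ n\text{-cell}}\mathbb P(Q\in\gamma)^r,\qquad \tau_p(r)=\liminf_{n\to\infty}\frac1n\log_pM_n(r),$$
where the minimum is over all random $n$-crossings $\gamma$. We have $\tau_p(1)=1$, and $\tau_p(r)>0$ for $1\le r\le2$ (Lemma~\ref{L:tau}). The number $M_n(2)$ is comparable to the electrical resistance across the graph of $n$-cells. Thus $3^{\tau_3(2)}$ is the resistance scale factor of Barlow and Bass \cite{BB}, numerically about $1.2515$ \cite{BBS}. See \cite{Kw} for nonlinear resistances.

\begin{theorem}\label{T:rigid}
Let $1\le r\le2$, or more generally let $r\ge1$ satisfy $\tau_p(r)>0$. If $f\colon S_p\to S_q$ is a homeomorphism with $e_f(r)<\tau_p(r)$, then $p=q$ and $f$ is an isometry.
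\end{theorem}

Nothing is assumed about $f^{-1}$. The bound is optimal, and beyond it no rigidity remains.

\begin{theorem}\label{T:flex}
Let $p,q\ge3$ be any odd integers, $r\ge1$, and $\theta>\tau_p(r)$. Then every homeomorphism $S_p\to S_q$ is a uniform limit of homeomorphisms $f\colon S_p\to S_q$ with $E_n(f,r)=O(p^{n\theta})$.
\end{theorem}

In terms of fractional Sobolev spaces the dichotomy reads as follows.

\begin{theorem}\label{T:sob}
Let $r$ be as in Theorem~\ref{T:rigid}, and $s_p(r)=(2-\tau_p(r))/r$.
\begin{itemize}
\item[(i)] Let $F$ be a homeomorphism of $\R^2$ with $F(S_p)=S_q$. If $F\in W^{1,1}_{\rm loc}$, or if $F\in W^{s,r}_{\rm loc}$ for some $s>s_p(r)$, then $p=q$ and $F|S_p$ is an isometry.
\item[(ii)] If $0<s<s_p(r)$, then every homeomorphism $S_p\to S_q$ that preserves $O$ is a uniform limit of maps $F|S_p$, where $F\in W^{s,r}_{\rm loc}$ is a homeomorphism of $\R^2$ with $F(S_p)=S_q$.
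\end{itemize}
\end{theorem}

For example, $s_p(1)=1$, and the numerical value above gives $s_3(2)\approx0.898$. H\"older continuity alone also implies rigidity.

\begin{theorem}\label{T:holder}
Let $\alpha_{p,q}=\sup_{r\ge2}\,(-\tau_p(r))/(r-d_q)$. Then $\alpha_{p,q}\le d_p-1<1$ and $\alpha_{3,3}<0.72$. If $f\colon S_p\to S_q$ is an $\alpha$-H\"older homeomorphism with $\alpha>\alpha_{p,q}$, then $p=q$ and $f$ is an isometry. If $\alpha<\kappa_p$, then the $\alpha$-H\"older homeomorphisms are uniformly dense among all homeomorphisms $S_p\to S_q$.
\end{theorem}

So the critical H\"older exponent of $S_3$ lies between $\kappa_3=0.6309\ldots$ and $0.72$. We have not determined it. Apart from $W^{1,1}$, we also leave open the borderline cases in Theorems~\ref{T:rigid}--\ref{T:sob}.

We now outline the proofs. Our rigidity statements use Theorem~A: we show that the maps in question are automatically quasisymmetric. After the preliminary Section~\ref{S:aux}, this is done in Section~\ref{S:lines} for maps with a weak form of absolute continuity on lines. The argument follows the scheme of Heinonen and Koskela \cite{HK}. It uses transboundary estimates in the sense of Schramm \cite{Sc}, with exceptional peripheral circles discarded as in the work of Bonk \cite{Bo} and Ntalampekos \cite{Nt}. In Section~\ref{S:osc} we show that the inequality $e_f(r)<\tau_p(r)$ improves itself. This lets us lower $r$ continuously to $1$, where Section~\ref{S:lines} applies.

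For Theorem~\ref{T:flex} we use matching subdivisions, as Whyburn did, but with control on lengths. Section~\ref{S:free} deals with subdivisions of the target. In Section~\ref{S:sketch} we construct maps of $S_p$ onto graphs in $S_q$ and show that they can be opened up at the cost of a constant factor. The recursive use of a quadratic isoperimetric inequality there is borrowed from the construction of H\"older fillings by Lytchak, Wenger, and Young \cite{LWY}. The theorems are proved in Section~\ref{S:proofs}.

\section{Auxiliary results}\label{S:aux}

Constants denoted by $C$ or $c$, and those implicit in $\lesssim$, depend at most on $p,q,r$ unless we say otherwise. We often write $d$ and $\tau$ for $d_p$ and $\tau_p$.

An \emph{$n$-square} is any of the $p^{2n}$ closed grid squares of side $p^{-n}$ in $Q_0$. The open squares discarded in the $n$th step are the \emph{holes of level $n$}. The exterior of $Q_0$ is the complementary component of level $0$. The boundaries of the complementary components are the \emph{peripheral circles}, and a point of $S_p$ that lies on none of them is \emph{buried}. We let $G_n\sub S_p$ be the graph formed by the sides of the $n$-cells. Every homeomorphism $S_p\to S_q$ matches up the peripheral circles \cite{Wh}, and hence extends to a homeomorphism of the sphere $\R^2\cup\{\infty\}$.

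We use three elementary facts.
\begin{itemize}
\item[(G1)] The distance between two peripheral circles is at least the smaller of their side lengths. In particular, the $n$-cells that contain a given point are connected through common sides.
\item[(G2)] Two $n$-cells at distance at most $kp^{-n}$, $k\ge1$, are joined by a chain of at most $Ck$ cells.
\item[(G3)] There is $\lambda\ge1$ such that any $a,b\in S_p$ lie in a continuum in $S_p$ of diameter at most $\lambda|a-b|$, and such that for $y\in S_p$ any two points of $S_p\setminus B(y,R)$ lie in a continuum in $S_p\setminus B(y,R/\lambda)$.
\end{itemize}
For (G2), take a shortest sequence of adjacent $n$-squares, and replace each run through a hole by the shorter way along the ring of cells around it. This also gives the first part of (G3). For the second part, let $p^{-n}\le R/4<p^{1-n}$, and let $B$ be the open square of side $p^{-n}/2$ centered at $y$. Then $\partial Q\setminus B$ is connected for each $n$-cell $Q$, and $B$ contains no side of a cell. So $G_n\setminus B$ is connected, and we add to it the parts of $S_p$ in the cells containing the two points.

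The next lemma contains the usual shorting and cutting bounds for resistance.

\begin{lemma}\label{L:tau}
The function $\tau$ is non-increasing, and for $r\ge1$ we have
\begin{gather}
\log_p\big((p-1)p^{1-r}+(p-1)^{1-r}\big)\le\tau(r)\le1-\kappa_p(r-1),\label{E:tau1}\\
\tau(r)\ge d-r(d-1)>d(1-r/2).\label{E:tau2}
\end{gather}
\end{lemma}

\begin{proof}
Monotonicity is clear. There are $(p-1)^n$ rows consisting entirely of $n$-cells, and choosing one uniformly gives the upper bound. A crossing meets every column, so by H\"older's inequality a column with $k$ cells contributes at least $k^{1-r}$ to $M_n(r)$. There are $\binom nj(p-1)^{n-j}$ columns with $p^{n-j}(p-1)^j$ cells, and summing gives \eqref{E:tau1}. Finally, a crossing uses at least $p^n$ of the $p^{nd}$ cells. Hence $M_n(r)\ge p^{nr}p^{-nd(r-1)}$, and \eqref{E:tau2} follows since $d<2$.
\end{proof}

\section{Absolute continuity and quasisymmetry}\label{S:lines}

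Let $f\colon S_p\to S_q$ be a homeomorphism. We call a line $L$ \emph{regular} if $f(L\cap S_p)$ has $1$-dimensional Hausdorff measure zero.

\begin{proposition}\label{P:lines}
If almost every horizontal and almost every vertical line is regular, then $f$ is quasisymmetric. Hence $p=q$ and $f$ is an isometry.
\end{proposition}

We need a lower bound in the source and an upper bound in the target. In both, sums over $J$ run over peripheral circles, and $\osc_Jw=\diam w(J)$.

\begin{lemma}\label{L:lower}
Let $f$ satisfy the hypothesis of Proposition~\ref{P:lines}, let $\phi\colon S_q\to\R$ be Lipschitz, and set $w=\phi\circ f$. Suppose that $w=0$ on a continuum $A_0$ and $w=1$ on a continuum $A_1$, where $\dist(A_0,A_1)\le3\Delta$ and $\Delta=\min_i\diam A_i$. Then for every peripheral circle $J_0$,
$$\eps:=\sum_{J\ne J_0}(\osc_Jw)^2\ge c(p)>0.$$
\end{lemma}

\begin{proof}
If $a,b\in S_p$ lie on a regular line, then
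\begin{equation}\label{E:line}
|w(a)-w(b)|\le\sum_{D\cap[a,b]\ne\emptyset}\osc_{\partial D}w,
\end{equation}
where $D$ runs over holes. Indeed, extend $w$ linearly across the components of $[a,b]\setminus S_p$. The extension takes all values between $w(a)$ and $w(b)$, and $w([a,b]\cap S_p)$ is a null set.

Choose $n$ with $p^{-n}\le\Delta/10<p^{1-n}$, and $x_i\in A_i$ with $|x_0-x_1|\le3\Delta$. The set $A_i\cap\overline B(x_i,\Delta/2)$ contains a continuum of diameter at least $\Delta/2$, which must cross a row or a column of $n$-squares. By (G2) there is a rectangle $R$ made of at most $N\times N$ $n$-squares, $N=N(p)$, in which all cells meeting these two continua are joined by chains.

Fix a row of $R$. For a horizontal line $L$ through it, add up $\osc_{\partial D}w$ over the holes $D\sub R$ of level $>n$ with $D\cap L\ne\emptyset$ and $\partial D\ne J_0$. By the Cauchy--Schwarz inequality, the mean of this sum over $L$ is at most $p^n(\eps\operatorname{area}R)^{1/2}\le N\sqrt\eps$. A single hole of level $>n$ meets at most a third of the lines. So there is a regular line through the interior of the row whose sum is at most $2N\sqrt\eps$, and which misses $J_0$ if $J_0$ has level $>n$. Choose such a line for each row, and likewise for each column.

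In each cell of $R$ consider the points of $S_p$ on its two lines. By \eqref{E:line} the oscillation of $w$ on this set is at most $6N\sqrt\eps$; this allows for the lines to cross in a hole. The sets of adjacent cells intersect, and each of our two continua meets one of the sets. Hence $1\le6N^3\sqrt\eps$.
\end{proof}

\begin{lemma}\label{L:upper}
For each $\eps>0$ there is $H>1$ with the following property. For $y\in S_q$ and $s>0$ there are a peripheral circle $J_0$ of $S_q$ and a Lipschitz function $\phi$, equal to $0$ on $\overline B(y,s)$ and to $1$ off $B(y,Hs)$, with $\sum_{J\ne J_0}(\osc_J\phi)^2<\eps$.
\end{lemma}

\begin{proof}
Let $I_J$ be the interval $\{\log|z-y|:z\in J\}$. Two such intervals cannot both contain $[\log\rho,\log\rho+2]$. Otherwise the circles would have distance at most $2\rho$ and side lengths at least $(e^2-1)\rho/\sqrt2$, contrary to (G1).

For $U=[\log\rho,\log\rho+1]$ we have $\sum_J|I_J\cap U|^2\le C$. Indeed, only circles meeting $B(y,e\rho)$ contribute, and $|I_J\cap U|\le\min\{1,\diam J/\rho\}$. By (G1) boundedly many of them have side at least $\rho$, and for the others we compare areas.

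Let $k\ge2$ be an integer, $H=e^{k^2}$, and $V=[\log s,\log s+k^2]$. If some $I_{J_0}\cap V$ contains an interval of length $k$, let $V'$ be this interval and $m=2$. Otherwise let $V'=V$, $m=k$, and take any $J_0$. In both cases $(m+2)/|V'|\le4/k$, and $|I_J\cap V'|\le m$ for $J\ne J_0$. Let $\phi(z)=\psi(\log|z-y|)$, where $\psi$ is continuous, rises linearly from $0$ to $1$ on $V'$, and is constant on either side. Divide $V'$ into unit intervals. For $J\ne J_0$ at most $m+2$ of them meet $I_J$, and so
$$\sum_{J\ne J_0}(\osc_J\phi)^2\le|V'|^{-2}(m+2)\,C|V'|\le4C/k.$$
Now take $k$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lines}]
As the carpets are connected and doubling, it suffices to find $H'$ such that $|x-y|\le|x-z|$ implies $|f(x)-f(y)|\le H'|f(x)-f(z)|$ \cite[Theorem~10.19]{He}. Let $0<|x-y|\le|x-z|$, $s=|f(x)-f(z)|$, and $R=|f(x)-f(y)|$.

Let $2\delta$ be the least distance between the images of two corners of $Q_0$. Some corner $v$ satisfies $|v-y|\ge1/2$ and $|f(v)-f(x)|\ge\delta$. Set $R'=\min\{R,\delta\}\ge\delta R/2$. By (G3) we can join $f(x)$ to $f(z)$ in $\overline B(f(x),\lambda s)$, and $f(y)$ to $f(v)$ outside $B(f(x),R'/\lambda)$, by continua in $S_q$. Their preimages $A_0,A_1$ satisfy $\dist(A_0,A_1)\le|x-y|\le3\min_i\diam A_i$. Take $H$ from Lemma~\ref{L:upper} with $\eps=c(p)$. Then Lemma~\ref{L:lower} forces $R'/\lambda<H\lambda s$, and so $R\le2H\lambda^2s/\delta$. The last assertion follows from Theorem~A.
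\end{proof}

\section{Oscillation on cells and on holes}\label{S:osc}

For a homeomorphism $f\colon S_p\to S_q$ put
$$H_n(f,r)=\sum_{D\text{ hole of level }n}\diam f(\partial D)^r,\qquad h_f(r)=\limsup_{n\to\infty}\frac1n\log_pH_n(f,r).$$
The function $h_f$ is non-increasing. The holes of $S_q$ have total area $1$, so $H_n(f,2)$ is bounded. By H\"older's inequality,
\begin{equation}\label{E:h}
h_f(r)\le d\max\{1-r/2,\,0\}.
\end{equation}

\begin{lemma}\label{L:improve}
If $r\ge1$ and $e_f(r)<\tau(r)$, then $e_f(r)\le h_f(r)$.
\end{lemma}

\begin{proof}
Write $\rho(Q)=\diam f(Q\cap S_p)$. We claim that for $m\ge3$, all large $n$, and every $n$-cell $Q$,
\begin{equation}\label{E:poinc}
\rho(Q)\le CM_{m-2}(r)^{-1/r}\Big(\sum_{Q'}\rho(Q')^r\Big)^{1/r}+2\sum_D\diam f(\partial D).
\end{equation}
Here $Q'$ runs over the $(n+m)$-cells in the concentric square $3Q$, and $D$ over the holes in $3Q$ of levels $n+1,\dots,n+m$.

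Extend $f$ to a homeomorphism $F$ of the sphere. We take $n$ so large that $F$ maps holes of level $>n$ to holes. Let $w$ be the first coordinate of $f$; the second is treated in the same way. Remove from the interval $w(Q\cap S_p)$ the intervals $w(\partial D)$, with $D$ as above, and call the remainder $T$. It suffices to bound $|T|$ by the first term on the right of \eqref{E:poinc}, and we may assume $|T|>0$.

Let $t=w(z)\in T$ with $z\in Q\cap S_p$, and let $L$ be the circle $\{x=t\}\cup\{\infty\}$. By (G1), the disk $B=\overline B(z,p^{-n}/3)$ meets at most one complementary component $\Omega$ of level $\le n$. Set $\Omega=\emptyset$ if there is none. The set $L\setminus F(\Omega)$ is connected and contains $(t,0)$ and $(t,1)$. By uniform continuity of $f$, its preimage under $F$ leaves $B$ if $n$ is large. So $F^{-1}(L)$ contains an arc in $B$ from $z$ to $\partial B$ that avoids $\Omega$.

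If this arc meets a hole $D$, then $t\in w(\partial D)$. Since $t\in T$, the arc lies in the union of the $(n+m)$-cells, and $t\in w(Q'\cap S_p)$ for each such cell $Q'$ that it meets. One of its coordinate projections is longer than $2p^{-n-2}$. So it crosses a row or a column of $(n+2)$-squares, and by (G1) so does a chain of the cells $Q'$ that it meets.

As in \cite{BK}, fold all $(n+2)$-squares onto one of them by reflections, and rescale this square to $Q_0$. In the case of a row, also reflect in the diagonal. The image of our chain then contains an $(m-2)$-crossing $\gamma_t$. Choose $t$ uniformly in $T$. For each $(m-2)$-cell $Z$ we get
$$\mathbb P(Z\in\gamma_t)\le|T|^{-1}\sum\rho(Q'),$$
where the sum is over the at most $18p^4$ cells $Q'\sub3Q$ that fold onto $Z$ or its mirror image. Hence $M_{m-2}(r)|T|^r\lesssim\sum_{Q'}\rho(Q')^r$, which proves \eqref{E:poinc}.

Now let $e_f(r)<\theta<\tau(r)$. Fix a large $m$ and take $\ell^r$-norms over $Q$ in \eqref{E:poinc}. For $a_n=E_n(f,r)^{1/r}$ and large $n$ this gives
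$$a_n\le p^{-m\theta/r}a_{n+m}+C(m)\sum_{j=1}^mH_{n+j}(f,r)^{1/r}.$$
Suppose that $h_f(r)<\theta'<e_f(r)$, and iterate this inequality. The term $p^{-km\theta/r}a_{n+km}$ tends to $0$ as $k\to\infty$, and the other terms are dominated by a geometric series with sum $O(p^{n\theta'/r})$. So $e_f(r)\le\theta'$, a contradiction.
\end{proof}

\begin{proposition}\label{P:descent}
Let $r_0\ge1$. Suppose that $e_f(r_0)<\tau(r_0)$, and that $h_f<\tau$ on $[1,r_0]$. Then $p=q$ and $f$ is an isometry.
\end{proposition}

\begin{proof}
We have $p^{-nr}\lesssim E_n(f,r)\lesssim p^{2n}$, and $\log E_n(f,r)$ is convex in $r$. So $e_f$ is finite and convex, hence continuous, on $(0,\infty)$. Let $r_1$ be the infimum of all $r\in[1,r_0]$ with $e_f(r)<\tau(r)$. For each such $r$, Lemma~\ref{L:improve} gives $e_f(r)\le h_f(r)\le h_f(r_1)$. Therefore $e_f(r_1)\le h_f(r_1)<\tau(r_1)$. Since $e_f$ is continuous and $\tau$ is non-increasing, this forces $r_1=1$.

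Thus $e_f(1)<1$, and $p^{-n}E_n(f,1)\to0$. This quantity is the integral, over all horizontal lines $L$, of the sum of $\diam f(Q\cap S_p)$ over the $n$-cells $Q$ meeting $L$. By Fatou's lemma almost every horizontal line is regular. The same holds for vertical lines, and Proposition~\ref{P:lines} applies.
\end{proof}

\section{Free regions}\label{S:free}

In this section holes and buried points are those of $S_q$, unless $S_p$ is named. A \emph{free region} is a closed Jordan region $P\sub Q_0$ whose boundary has finite length $\Lambda(P)$, and whose interior contains the closure of every hole that meets $P$. An arc is \emph{buried} if all its points, except possibly the endpoints, are buried. A rectifiable buried crosscut divides a free region into two free regions. A closed Jordan region that is a finite union of free regions is free. For the standard facts on plane graphs used below see \cite{MT}.

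We first describe a \emph{detour construction}. Call a number \emph{good} if it has a unique expansion in base $q$ and the digit $(q-1)/2$ occurs in it only finitely often. Good numbers are dense. A horizontal or vertical line with a good coordinate meets only finitely many closed holes. Moreover, if we push the sides of a hole outwards by $q^{-k}/(q+1)$, with $k$ large, we get a square whose boundary is buried. So given a path made of segments of such lines, we can surround the closed holes that it meets by disjoint squares of this kind. We then replace each passage through a square by the shorter arc of its boundary. The new path is buried and at most twice as long.

We also use the Gehring--Hayman inequality \cite{GH}. It says that if $\varphi$ is conformal on the unit disk and continuous on its closure, and $I$ is an arc of the unit circle, then the image of the hyperbolic geodesic joining the ends of $I$ has length at most $C\len(\varphi|I)$.

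\begin{lemma}\label{L:cut}
\begin{itemize}
\item[(i)] Let $\Omega\sub Q_0$ be an open subset of the plane that contains the closure of each hole it meets. If two points of $\partial\Omega$ are joined through $\Omega$ by a path of length $\ell$, then they are joined through $\Omega$ by a buried arc of length at most $C\ell$.
\item[(ii)] The ends of any boundary arc $I$ of a free region are joined by a buried crosscut of length at most $C\len I$.
\item[(iii)] A hole $D$ in a free region $P$ can be joined to $\partial P$ by two disjoint buried arcs of length at most $C\dist(D,\partial P)$. They divide $P$ into $\overline D$ and two free regions.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), approximate the path by one of length at most $2\ell$, made of horizontal and vertical segments on good lines that accumulate only at its ends. The closed holes that it meets lie in $\Omega$ and accumulate only at these ends. So we can perform the detours within $\Omega$, and then extract an arc. For (ii), apply (i) to a hyperbolic geodesic.

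For (iii), apply (i) in $\Omega=\inte P\setminus\overline D$ to a shortest segment from $\partial D$ to $\partial P$. This gives one arc $\gamma$. The region $\Omega\setminus\gamma$ is simply connected. Prolong one bank of $\gamma$ slightly along $\partial D$ and along $\partial P$, and apply (i) in $\Omega\setminus\gamma$ to the geodesic with the same ends.
\end{proof}

A \emph{pattern} is a closed Jordan region $\Delta$, divided by a finite graph $G\supseteq\partial\Delta$ into closed Jordan regions called faces. Some faces are \emph{marked}, and these must be disjoint from each other and from $\partial\Delta$. A \emph{drawing} of the pattern in a free region $P$ is a homeomorphism $g\colon\Delta\to P$ that takes marked faces onto closed holes and the other faces onto free regions. The main example is $\Delta=Q_0$ and $G=G_m$, with the closed holes of $S_p$ of level $\le m$ marked. In this case we call $g$ an \emph{$m$-drawing}.

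\begin{lemma}\label{L:pattern}
Every homeomorphism $\partial\Delta\to\partial P$ extends to a drawing $g$ with $\len g(G)\le K\Lambda(P)$, where $K$ depends only on the number of edges of $G$.

Suppose that $G$ consists of $\partial\Delta$ and any number of disjoint crosscuts, all joining the same two disjoint arcs of $\partial\Delta$. Then $g$ can be chosen so that the image of each crosscut has length at most $C\Lambda(P)$.
\end{lemma}

\begin{proof}
The graph $G$ is $2$-connected, so it arises from $\partial\Delta$ by successively adding crosscuts to faces. If no face is marked, we draw them by Lemma~\ref{L:cut}(ii). In general we use induction on the number of marked faces. Apply Lemma~\ref{L:cut}(iii) to any hole $D\sub P$. Join one marked face to the corresponding two points of $\partial\Delta$ by disjoint arcs that avoid the other marked faces and cross $G$ a bounded number of times. Map this face to $\overline D$ and these arcs to the two buried arcs. What remains are two patterns with fewer marked faces.

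In the second statement the crosscuts are nested. We draw them in order, applying Lemma~\ref{L:cut}(ii) each time to an arc of the original boundary $\partial P$.
\end{proof}

A \emph{subdivision} of a free region $P$ is a division of $P$, by a finite graph, into closed holes and free regions. The next lemma is a quadratic isoperimetric inequality.

\begin{lemma}\label{L:quad}
Let $P$ be free, $\Lambda=\Lambda(P)$, and $0<\delta\le\Lambda$. Then $P$ has a subdivision with at most $C(\Lambda/\delta)^2$ faces in which every free face has perimeter at most $C\delta$.
\end{lemma}

\begin{proof}
Call a hole \emph{big} if its side is at least $\delta$. As $P$ has area at most $\Lambda^2$, it contains at most $(\Lambda/\delta)^2$ big holes, of total perimeter at most $4\Lambda^2/\delta$. Every disk of radius $R=2q^2\delta$ in $Q_0$ meets a big hole.

If a free face contains big holes, then the one nearest to its boundary is within distance $2R$ of it. Otherwise the disk of radius $R$ about the midpoint of a shortest segment would meet a nearer one. We split off this hole by Lemma~\ref{L:cut}(iii), and repeat. We end with at most $1+(\Lambda/\delta)^2$ free faces, of total perimeter at most $C\Lambda^2/\delta$, none of which contains a disk of radius $R$.

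Let $P'$ be a free region containing no such disk. Divide $\partial P'$ into three closed arcs of equal length, and let $F_i$ be the set of points of $P'$ that have a nearest boundary point on the $i$th arc. These closed sets cover $P'$ and contain the respective arcs. By Sperner's lemma they have a common point. Two of its nearest boundary points divide $\partial P'$ into arcs of length at least $\Lambda(P')/6$. By Lemma~\ref{L:cut}(i) they are joined by a buried crosscut of length at most $\ell=C\delta$.

We cut in this way as long as some face has perimeter greater than $18\ell$. A cut does not increase the sum of $\Lambda(P')-2\ell$ over the faces, and each new face contributes at least $\ell$ to this sum. So the process stops, and a face $P'$ from the first stage yields at most $1+\Lambda(P')/\ell$ faces.
\end{proof}

The last lemma of this section will start our induction. Let $Y_n$ be the union of the $n$-cells of $S_p$.

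\begin{lemma}\label{L:start}
Let $F$ be a homeomorphism of the sphere with $F(S_p)=S_q$, and $\eps>0$. For large $n$ there is a homeomorphism $g\colon Y_n\to F(Y_n)$ with $|g-F|<\eps$ that maps each $n$-cell onto a free region of diameter less than $\eps$.
\end{lemma}

\begin{proof}
Take $n$ so large that $F(Y_n)\sub Q_0$ and the images of the $n$-cells are very small. Each edge of $F(G_n)$ is either buried or contained in $\partial F(Y_n)$. By the detour construction, each vertex has arbitrarily small neighborhoods in $F(Y_n)$ that are free regions. We choose them disjoint, and so that each meets only the edges at its own vertex.

Shorten each buried edge to an arc that joins the neighborhoods of its endpoints and otherwise avoids them. These compact arcs are disjoint and miss all closed holes, so the holes close to them are small. By the detour construction we can replace them by nearby rectifiable buried arcs with the same properties. Inside each neighborhood, join their ends to a common vertex by Lemma~\ref{L:cut}(ii), keeping the old vertex if it lies on $\partial F(Y_n)$.

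This gives a rectifiable embedding of $G_n$ with each edge close to the old one. Since $G_n$ is a subdivision of a $3$-connected graph, the new embedding has the same facial cycles by Whitney's theorem. The cycle of each cell bounds a small free region, and we extend the embedding over the cells.
\end{proof}

\section{Sketches}\label{S:sketch}

Our goal is an $m$-drawing whose faces have small perimeters (Proposition~\ref{P:step}). We first show that injectivity can be ignored in its construction.

An \emph{$m$-sketch} in a free region $P$ consists of the following data.
\begin{itemize}
\item A subdivision of $P$, with graph $\Gamma$ and faces $P_1,\dots,P_k$.
\item Disjoint squares $Z_1,\dots,Z_k\sub\inte Q_0$. Here $Z_i$ is a closed hole of $S_p$ of level $\le m$ if $P_i$ is a closed hole, and an $m$-cell if $P_i$ is free. We set $X=Q_0\setminus\bigcup_i\inte Z_i$.
\item A piecewise linear (PL) map $\Psi\colon X\to\Gamma$ that is constant on each hole of level $\le m$ in $X$. It must map $O$ and the curves $\partial Z_i$ homeomorphically onto $\partial P$ and the curves $\partial P_i$, either preserving all counterclockwise orientations or reversing all of them.
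\end{itemize}
The edges of $\Gamma$ are parametrized by arclength, and $\Gamma$ carries its path metric. Note that $G_m\sub X$.

\begin{lemma}\label{L:open}
For every $m$-sketch $\Psi$ in $P$ and every $\eps>0$ there is an $m$-drawing $g$ in $P$ such that $g=\Psi$ on $O$ and, for each $m$-cell $Q$,
$$\Lambda(g(Q))\le C\len(\Psi|\partial Q)+\eps.$$
\end{lemma}

\begin{proof}
Fix a triangulation of $X$ whose $1$-skeleton contains $G_m$, such that $\Psi$ maps each triangle affinely into an edge of $\Gamma$. Let $V\sub\Gamma$ be the image of its vertex set. For small $\sigma>0$, choose points outside $V$ in the interior of each edge of $\Gamma$, with spacing $\sigma$ and reaching to within $\sigma$ of both ends. Call the set of all these points $T$.

\smallskip\noindent\emph{Pieces in the target.} Let $P_i$ be a free face. By Lemma~\ref{L:pattern} we can draw in it a wheel whose spokes start at the points of $T\cap\partial P_i$. On each spoke keep a proper initial arc of length at most $\sigma$, called a \emph{post}. Join the tips of consecutive posts by Lemma~\ref{L:cut}(ii), and erase the rest of the wheel. This divides $P_i$ into an inner free region $P_i^*$ and a ring of free regions of perimeter at most $C\sigma$. If $P_i$ is a closed hole, set $P_i^*=P_i$.

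For $y\in T$ let $\gamma_y'$ be the union of the posts at $y$; there are one or two of them. The arcs $\gamma_y'$ cut $P\setminus\bigcup_i\inte P_i^*$ into free regions. There is one of perimeter at most $C\sigma$ for each pair of consecutive points of $T$ on an edge, and one of perimeter at most $C\sigma\deg v$ for each vertex $v$ of $\Gamma$.

\smallskip\noindent\emph{Pieces in the source.} For $y\in T$ the set $\Psi^{-1}(y)$ is a compact polygonal $1$-manifold. It has exactly two points on $\partial X$, because $y$ lies on exactly two of the curves $\partial P,\partial P_i$. So exactly one of its components is an arc $\gamma_y$. These arcs are disjoint, and they avoid the closed holes of level $\le m$ in $X$. If $Z_i$ is a cell, let $Z_i^*$ be a smaller concentric square, and prolong the arcs that end on $\partial Z_i$ radially to $\partial Z_i^*$. Otherwise set $Z_i^*=Z_i$.

The curves $O,\partial Z_i^*,\gamma_y$ form a connected plane graph, and so do the curves $\partial P,\partial P_i^*,\gamma_y'$. By the boundary condition on $\Psi$ the two graphs are isomorphic, with all cyclic orders at the vertices preserved or all reversed. So their faces correspond. Define $g$ on the first graph by this isomorphism, with $g=\Psi$ on $O$ and on the boundaries of those $Z_i$ that are closed holes. Extend it to homeomorphisms $Z_i^*\to P_i^*$.

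\smallskip\noindent\emph{Drawing the pieces.} Each remaining face is a pattern, with the graph induced by $G_m$ and with its holes of level $\le m$ marked. Call it \emph{plain} if it corresponds to consecutive points $y,y'$ on an edge with $[y,y']\cap V=\emptyset$. The part of a plain piece in $X$ is a string of trapezoids, cut out of triangles by $\Psi^{-1}([y,y'])$. So $G_m$ meets the piece in disjoint segments from $\gamma_y$ to $\gamma_{y'}$, and $\Psi$ maps each of them onto $[y,y']$. By the second part of Lemma~\ref{L:pattern}, we can draw the piece so that each such segment gets length at most $C\sigma$. Thus the plain pieces contribute at most $C\len(\Psi|\partial Q)$ to $\Lambda(g(Q))$.

The number of the other pieces is bounded independently of $\sigma$. So is the number of edges in each, since $\gamma_y$ meets every edge of the triangulation at most once. We draw them by the first part of Lemma~\ref{L:pattern}, with total length $O(\sigma)$. The resulting map $g$ is an $m$-drawing, and it has the required property for small $\sigma$.
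\end{proof}

A \emph{block of depth $b$} is a PL map $\pi\colon Q_0\to Q_0$ that is constant on each hole of $S_p$ of level $\le b$, and restricts to an increasing self-homeomorphism of each side, the same one on opposite sides. The \emph{weight} of a $b$-cell $Q$ is $\omega(Q)=p^{-b}\operatorname{Lip}(\pi|Q)$. We write $\pi^{(k)}$ for the continuous map that acts on every $k$-square as a rescaled copy of $\pi$.

If $\pi$ and $\pi'$ are blocks of depths $b$ and $b'$, then $\pi*\pi'=\pi\circ(\pi')^{(b)}$ is a block of depth $b+b'$. Its weights are at most the products of the corresponding weights of $\pi$ and $\pi'$. We set $\pi_1=\pi$ and $\pi_j=\pi*\pi_{j-1}$.

\begin{lemma}\label{L:block}
Let $\theta'>\tau(r)$. There are blocks of arbitrarily large depth $b$ with $\max\omega\le1/2$ and $\sum_Q\omega(Q)^r\le p^{b\theta'}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a random chain of $k$-cells from the bottom to the top of $Q_0$, with law invariant under $y\mapsto1-y$. Represent it by the polygonal crosscut of $Q_0$ through the centers of its cells. For a corner $v$ of a $k$-square, let $u(v)$ be the probability that $v$ lies to the right of this crosscut. Interpolate linearly, after cutting each $k$-square along a diagonal.

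Then $u$ is constant on each hole of level $\le k$, and $\osc_Qu\le\mathbb P(Q\in\gamma)$ for each $k$-cell $Q$. It is $0$ on the left side and $1$ on the right side, and it gives the same non-decreasing function on the bottom and the top. We make this function strictly increasing by an arbitrarily small change at the vertices on these two sides. Now $(u(x,y),u(y,x))$ is a block. Up to an arbitrarily small error, its weight at $Q$ is at most $2\mathbb P(Q\in\gamma)+2\mathbb P(\widetilde Q\in\gamma)$, where $\widetilde Q$ is the mirror image of $Q$ in the diagonal.

By convexity there is a symmetric minimizer for $M_k(r)$. It gives a block with $\max\omega\le5$ and $\sum\omega^r\le CM_k(r)$. A uniformly chosen full column of $7$-cells gives a block with $\max\omega\le5(p-1)^{-7}<1/10$. The product of the two has depth $k+7$, and satisfies $\max\omega\le1/2$ and $\sum\omega^r\le CM_k(r)$. The last quantity is at most $p^{(k+7)\theta'}$ for infinitely many $k$.
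\end{proof}

Call a homeomorphism $\beta\colon O\to\partial P$ \emph{uniform} if it has constant speed on each side of $O$.

\begin{lemma}\label{L:one}
Let $\pi$ be a block of sufficiently large depth $b$. There is $K=K(\pi,q)$ with the following property. For every free region $P$ and every uniform $\beta\colon O\to\partial P$ there is a $K\Lambda(P)$-Lipschitz $b$-sketch $W$ in $P$ such that $W=\beta\circ\pi$ on $O$, $W$ has constant speed on each $\partial Z_i$, and all free faces satisfy $\Lambda(P_i)\le Cp^{-bd/2}\Lambda(P)$.
\end{lemma}

\begin{proof}
Lemma~\ref{L:quad} gives a subdivision with at most $p^{(b-3)d}$ faces and with the stated bound on perimeters. For large $b$ every edge has length at most $\Lambda=\Lambda(P)$. By Euler's formula only finitely many topological types of subdivisions occur. So it suffices to find $K$ for a fixed type and a fixed orientation of $\beta$.

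Assign a different $(b-3)$-cell to each face $P_i$, and identify this cell with $Q_0$. Let $Z_i$ be its closed middle hole if $P_i$ is a closed hole, and its subcell $[p^{-2}-p^{-3},p^{-2}]^2$ otherwise. Then $X$ is PL homeomorphic to a regular neighborhood of a polygonal copy of $\Gamma$. We can arrange that $O$ corresponds to the outer boundary curve and $\partial Z_i$ to the boundary curve in the $i$th face, with the required orientation. Collapse the neighborhood onto the graph, and map the graph to $\Gamma$ linearly on edges. We get a PL map $X\to\Gamma$ that takes each boundary curve homeomorphically to the correct cycle. Its Lipschitz constant is at most $K\Lambda$.

Next we correct the boundary values on fixed collars of the boundary curves. On each curve, the present and the required values are $K\Lambda$-Lipschitz PL homeomorphisms onto the same cycle, with the same orientation. They have lifts to the universal cover of the cycle that differ by at most $2\Lambda$. So we can interpolate between them on the collar by a PL map into the cycle with a comparable Lipschitz constant.

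Finally, each closed hole of level $\le b$ in $X$ meets $\partial X$ in at most one point. Hence there is a fixed PL map $X\to X$ that is the identity on $\partial X$ and constant on each of these holes. Precomposing with it gives $W$.
\end{proof}

The constant $K$ may be very large, but it does not accumulate in the following recursion.

\begin{proposition}\label{P:step}
Let $r\ge1$ and $\theta>\tau(r)$. There are $m\ge1$ and a block $\Pi$ with the following property. For every free region $P$ and every uniform $\beta\colon O\to\partial P$ there is an $m$-drawing $g$ in $P$ with $g=\beta\circ\Pi$ on $O$ and
$$\sum_{Q\ m\text{-cell}}\Lambda(g(Q))^r\le p^{m\theta}\Lambda(P)^r,\qquad\max_{Q\ m\text{-cell}}\Lambda(g(Q))\le\tfrac12\Lambda(P).$$
\end{proposition}

\begin{proof}
Let $\tau(r)<\theta'<\theta$, and let $\lambda=Cp^{-bd/2}$ be the factor in Lemma~\ref{L:one}. By \eqref{E:tau2} we can fix a block $\pi$ as in Lemma~\ref{L:block} with depth $b$ so large that
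\begin{equation}\label{E:b}
\lambda\le\tfrac12,\qquad p^{bd}\lambda^r\le\tfrac12p^{b\theta'}.
\end{equation}

For all $(P,\beta)$ at once we define $jb$-sketches $\Psi_j$ with $\Psi_j=\beta\circ\pi_j$ on $O$. Let $\Psi_1=W$ be given by Lemma~\ref{L:one}, with data $P_i,Z_i,X$. Identify $Z_i$ with $Q_0$, so that $\beta_i=W|\partial Z_i$ is uniform. For $j\ge2$ set $\Psi_j=W\circ\pi_{j-1}^{(b)}$ on $X$. In each $Z_i$ that is a cell, use the sketch $\Psi_{j-1}$ of $(P_i,\beta_i)$. Both definitions give $\beta_i\circ\pi_{j-1}$ on $\partial Z_i$. On the holes in $X$ of level $\le b$ the map $W$ is constant, and on those of levels $b+1,\dots,jb$ the map $\pi_{j-1}^{(b)}$ is constant. So $\Psi_j$ is a $jb$-sketch.

Consider the numbers $\len(\Psi_j|\partial Q)/\Lambda(P)$, where $Q$ runs over the $jb$-cells. Let $a_j$ be the supremum over $(P,\beta)$ of the sum of their $r$th powers, and let $\mu_j$ be the supremum of their maximum. With $K_1=(4K)^rp^{bd}$ we have $a_1\le K_1$ and $\mu_1\le4K$. For $j\ge2$ and $Q\sub X$, the number is at most $4K$ times the corresponding weight of $\pi_{j-1}$. Hence
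$$a_j\le K_1p^{(j-1)b\theta'}+p^{bd}\lambda^ra_{j-1},\qquad\mu_j\le\max\{4K\,2^{1-j},\lambda\mu_{j-1}\}.$$
By \eqref{E:b} and induction, $a_j\le2K_1p^{(j-1)b\theta'}$ and $\mu_j\le4K\,2^{1-j}$. Take $j$ large, $m=jb$, and $\Pi=\pi_j$. Since the constant in Lemma~\ref{L:open} is independent of $m$, that lemma gives the required drawing.
\end{proof}

\section{Proof of Theorems~\ref{T:rigid}--\ref{T:holder}}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Since $\tau$ is non-increasing, it is positive on $[1,r]$. So $h_f<\tau$ on this interval by \eqref{E:tau2} and \eqref{E:h}. Now apply Proposition~\ref{P:descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:flex}]
Extend the given homeomorphism to a homeomorphism $F$ of the sphere, and let $\eps>0$. Take $n$ and $g_0=g$ from Lemma~\ref{L:start}, and $m$ and $\Pi$ from Proposition~\ref{P:step}. Put $n_k=n+km$. We construct embeddings $g_k$ of $Y_{n_k}$ that map the $n_k$-cells onto free regions, and whose images omit only finitely many complementary components of $S_q$ and nothing else.

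Suppose $g_k$ is given. Identify each $n_k$-cell $Q$ with $Q_0$ by translation and scaling. Reparametrize $g_k$ on each side of $Q$ to have constant speed, and apply Proposition~\ref{P:step} to $g_k(Q)$ with this uniform map. The drawings of adjacent cells agree on the common side, because $\Pi$ acts in the same way on opposite sides of $Q_0$. So they combine to a homeomorphism of $Y_{n_k}$ onto $g_k(Y_{n_k})$. Let $g_{k+1}$ be its restriction to $Y_{n_{k+1}}$.

The regions $g_k(Q)$ have the same inclusions and the same pattern of intersections as the cells $Q$, and their perimeters are $O(2^{-k})$. A hole that meets a free region is contained in it, so $\bigcap_kg_k(Y_{n_k})=S_q$. The two nested systems of covers therefore determine a homeomorphism $f\colon S_p\to S_q$ with $f(Q\cap S_p)\sub g_k(Q)$ for every $n_k$-cell $Q$. It satisfies $|f-F|<2\eps$ and
$$E_{n_k}(f,r)\le\sum_Q\Lambda(g_k(Q))^r=O(p^{km\theta}).$$
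The intermediate levels are covered by the inequality $E_{j+1}(f,r)\le p^2E_j(f,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sob}]
By Lemma~\ref{L:tau} we have $2-r\le\tau(r)\le1$, and so $1/r\le s_p(r)\le1$. For $0<s<1$ we write $[F]_A^r=\iint_{A\times A}|F(x)-F(y)|^r|x-y|^{-2-sr}\,dx\,dy$. Constants may now also depend on the exponents involved.

(i) A continuous map in $W^{1,1}_{\rm loc}$ is absolutely continuous on almost every horizontal and vertical line. Almost every such line meets $S_p$ in a null set, and so Proposition~\ref{P:lines} applies.

It remains to treat $s_p(r)<s<1$. Then $sr>1$. Let $Q$ be an $n$-cell. The $r$th powers of the $W^{s,r}$-seminorms of $F$ on the horizontal and vertical segments across $3Q$ have integral at most $C[F]_{3Q}^r$. By the Sobolev embedding on intervals there is thus a rectangle $R$ with $Q\sub R\sub3Q$ and
$$\diam F(\partial R)^r\lesssim p^{n(2-sr)}[F]_{3Q}^r.$$
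As $F$ is a homeomorphism, $\diam F(Q)\le\diam F(\partial R)$. Summing over $Q$ gives $e_{F|S_p}(r)\le2-sr<\tau(r)$, and Theorem~\ref{T:rigid} applies.

(ii) Choose $\theta$ with $\tau(r)<\theta<2-sr$, and let $f$ be an approximation given by Theorem~\ref{T:flex}. If it is close enough, then $f(O)=O$. Since $\theta>\max\{0,2-r\}$, we can choose $t\in[1,2)$ with $t\le r$ and $2-t<\theta$.

The harmonic extension of a homeomorphism $\varphi$ of the unit circle is a homeomorphism of the closed disk, by the Rad\'o--Kneser--Choquet theorem. Its gradient at $z$ is at most $C\int|\zeta-z|^{-1}|d\varphi(\zeta)|$, so its $W^{1,t}$-norm is bounded independently of $\varphi$ (compare \cite{Ve}). We transfer this extension to squares by scaling and a fixed bi-Lipschitz map, and use it in every hole. This extends $f$ to a homeomorphism $F$ of $Q_0$.

Let $D$ be a hole of level $k\le n$. Rescale $D$ and $F(D)$ to unit squares, so that the $n$-squares $Q\sub\overline D$ have side $\ell=p^{k-n}$. For each of them choose a rectangle $R$ with $Q\sub R\sub3Q\cap\overline D$ such that
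$$\len F(\partial R\cap D)^t\lesssim\ell^{t-2}\int_{3Q\cap D}|\nabla F|^t.$$
The lengths of the sets $F(\partial R\cap\partial D)$ have bounded sum. So $\sum_Q\diam F(Q)^t\lesssim\ell^{t-2}$. Since $t\le r$, undoing the scaling gives
$$\sum_{Q\sub\overline D}\diam F(Q)^r\lesssim p^{(n-k)(2-t)}\diam f(\partial D)^r.$$
Now $H_k(f,r)\le E_{k-1}(f,r)=O(p^{k\theta})$ and $2-t<\theta$. Hence the sum of $\diam F(Q)^r$ over all $n$-squares is $O(p^{n\theta})$.

Extend $F$ to a homeomorphism of $\R^2$ by locally bi-Lipschitz reflections in $O$, with poles at the center of $Q_0$ and at its image. The same bound then holds for the grid squares of side $p^{-n}$ in any square $A$. Splitting the double integral according to the size of $|x-y|$, we get $[F]_A^r\le C(A,f)\sum_np^{n(sr-2+\theta)}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:holder}]
Since $d/(d-1)>2>d_q$, inequality \eqref{E:tau2} gives $\alpha_{p,q}\le d-1$. For $p=3$ and $t=r-1$, inequality \eqref{E:tau1} and the weighted inequality of arithmetic and geometric means give
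$$3^{\tau(r)}\ge2\cdot3^{-t}+2^{-t}\ge\Big(\frac{2\cdot3^{-t}}{0.24}\Big)^{0.24}\Big(\frac{2^{-t}}{0.76}\Big)^{0.76}\ge3^{\,0.65-0.7196\,t}.$$
As $0.7196\,(d_3-1)<0.65$, it follows that $-\tau(r)\le0.7196\,(r-d_3)$. So $\alpha_{3,3}<0.72$.

Let $f$ be $\alpha$-H\"older with $\alpha>\alpha_{p,q}$. The peripheral circles of $S_q$ of diameter at most $\delta$ satisfy $\sum\diam J^r\lesssim\delta^{r-d_q}$ for $r\ge2$. Hence $h_f(r)\le-\alpha(r-d_q)<\tau(r)$ for $r\ge2$. For $r\le2$ we have $h_f(r)<\tau(r)$ by \eqref{E:tau2} and \eqref{E:h}. Moreover, for large $r$,
$$e_f(r)\le d-\alpha r<-\alpha_{p,q}(r-d_q)\le\tau(r).$$
By Proposition~\ref{P:descent}, $p=q$ and $f$ is an isometry.

Finally, let $\alpha<\kappa_p$. By \eqref{E:tau1} we have $-\alpha r>\tau(r)$ for large $r$. Theorem~\ref{T:flex} with $\theta=-\alpha r$ gives a dense set of homeomorphisms $f$ with $\diam f(Q\cap S_p)=O(p^{-n\alpha})$ for all $n$-cells $Q$. Two points of $S_p$ at distance less than $p^{-n}$ lie in $n$-cells that share a point of $S_p$. So these maps are $\alpha$-H\"older.
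\end{proof}

\end{document}
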